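# A short proof of the maximum number of paths of length three in a planar graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grzesik, Győri, Paulos, Salia, Tompkins and Zamora determined the maximum number of three-edge paths in an $n$-vertex planar graph, and the unique extremal graph, for every $n\ge4$. We give a short, self-contained proof of their full theorem. It rests on an exact formula for the number of such paths through a vertex of degree three. The only base case is $K_4$, and no small triangulations are enumerated.

## 1. Introduction

A *3-path* is a path with three edges. Let $p(G)$ be the number of 3-paths in a graph $G$, counted as subgraphs that need not be induced. Put
$$g(n)=7n^2-32n+27 .$$
Two families of planar graphs appear in the theorem.

* For $n\ge4$, the graph $F_n$ consists of a path on $n-2$ vertices and two further vertices, adjacent to each other and to the whole path.
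* For $4\le n\le 8$, the graph $S_n$ is obtained from a plane $K_4$, the *core*, by inserting one vertex into each of $n-4$ faces and joining it to the three corners of that face.

Thus $S_n\cong F_n$ for $n\le6$. The graphs $S_7$ and $S_8$ are those of Figure 1(B) and 1(C) in [2].

**Theorem 1** (Grzesik, Győri, Paulos, Salia, Tompkins and Zamora [2]). *For $n\ge4$, the maximum of $p(G)$ over all $n$-vertex planar graphs is*
$$\begin{cases}12,& n=4,\\ 147,& n=7,\\ 222,& n=8,\\ 7n^2-32n+27,& n=5,6\text{ or }n\ge9.\end{cases}$$
*The unique extremal graph is $S_n$ for $n=7,8$, and $F_n$ for all other $n$.*

**Previous work.** The corresponding problem was solved for triangles and 4-cycles by Hakimi and Schmeichel [3], and for complete bipartite graphs by Alon and Caro [1]. Liu, Sun and Wu [4] recently treated the remaining connected graphs on four vertices, quoting Theorem 1 from [2].

To my knowledge, the argument of [2] is the only earlier proof of Theorem 1. It deletes a vertex of degree three, sorts the paths through that vertex into several types, and bounds them by a nested case analysis. Its induction starts at $n=10$. The orders $4,\dots,9$ are treated separately, and $n=9$ needs a second case analysis, with path counts for ten drawn triangulations.

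**What is new.** The contribution of this note is the proof, which has two new ingredients.

1. A single identity (Lemma 3) replaces the classification of paths and the separate estimates for each type. It also computes all the extremal values.
2. The induction determines all triangulations with at least $g(n)$ 3-paths (Theorem 2). The small orders, the exceptional graphs and uniqueness then come out of the same argument as the general bound.

From [2] I keep the idea of deleting a vertex of degree three. Step 1 below is a variant of their Lemma 2, and the degree bound in Step 2 corresponds to their observation that there are at most three "star edges". The configuration in Step 3 also occurs in [2, Case 1.2] and [4, Lemmas 2.3 and 2.4]. No result of these papers is assumed.

**Standard facts.** A *triangulation* is a maximal planar graph with $n\ge4$ vertices, drawn on the sphere. It has $3n-6$ edges and minimum degree at least three, and all its faces are triangles. So consecutive neighbours around a vertex are adjacent, and every edge lies in at least two triangles. If $n\ge5$, deleting a vertex of degree three leaves a triangulation. Since $K_{3,3}$ is not planar,
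$$\text{any three vertices have at most two common neighbours.}\tag{$*$}$$

Define the *excess* of an $n$-vertex graph $G$ to be $\varepsilon(G)=p(G)-g(n)$. We prove the following.

**Theorem 2.**

(a) *$\varepsilon(K_4)=\varepsilon(S_7)=1$, $\varepsilon(S_8)=3$, and $\varepsilon(F_n)=0$ for all $n\ge5$.*

(b) *Every other triangulation has negative excess.*

This implies Theorem 1. Every planar graph on $n\ge4$ vertices is a spanning subgraph of a triangulation. Every edge of a triangulation is the middle edge of a 3-path, since both its ends have degree at least three. So deleting edges from a triangulation strictly decreases $p$, and every extremal graph is a triangulation. It remains to note that $g(4)=11$, $g(7)=146$ and $g(8)=219$.

## 2. The identity

Let $G$ be a triangulation with $n\ge5$ vertices, and let $v$ be a vertex of degree three. For $w\ne v$, let $d(w)$ be the degree of $w$ in $G$, and let $c(w)$ be the number of common neighbours of $v$ and $w$.

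**Lemma 3.**
$$\varepsilon(G)-\varepsilon(G-v)=-5+\sum_{w\ne v}\bigl(c(w)-2\bigr)\bigl(d(w)+1\bigr).\tag{1}$$

*Proof.* Every 3-path containing $v$ has exactly one two-edge subpath $vxw$ with $v$ as an end. For a given $w$ there are $c(w)$ paths $vxw$. Each can be extended by a further edge in $2$ ways at $v$ and in $d(w)-1$ ways at $w$.

An extension is a 3-path unless the added edge is $vw$. This happens twice, once at each end, for each of the six paths $vxw$ with $x,w\in N(v)$. Hence
$$p(G)-p(G-v)=\sum_{w\ne v}c(w)\bigl(d(w)+1\bigr)-12 .$$
Also $\sum_{w\ne v}(d(w)+1)=(6n-15)+(n-1)=7n-16$, so
$$g(n)-g(n-1)=14n-39=\sum_{w\ne v}2\bigl(d(w)+1\bigr)-7 .$$
Subtracting gives (1). $\square$

Call $w$ *opposite to $v$* if $c(w)=3$, and *far from $v$* if $c(w)\le1$. Only such vertices contribute to the sum in (1). The neighbours of $v$ have $c(w)=2$, so they are of neither kind. By $(*)$, at most one vertex is opposite to $v$.

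*Proof of Theorem 2(a).* We have $p(K_4)=4!/2=12$, so $\varepsilon(S_4)=1$.

In $S_n$ with $5\le n\le8$, let $v$ be an inserted vertex. No vertex is far from $v$. The core vertex not adjacent to $v$ is opposite to $v$ and has degree $n-2$. So (1) gives $\varepsilon(S_n)-\varepsilon(S_{n-1})=n-6$, and the excesses of $S_4,\dots,S_8$ are $1,0,0,1,3$.

In $F_n$ with $n\ge6$, let $v$ be the first vertex of the path. No vertex is far from $v$. The third vertex of the path is opposite to $v$ and has degree $4$. So (1) gives $\varepsilon(F_n)=\varepsilon(F_{n-1})$. Since $F_5\cong S_5$, all these excesses are $0$. $\square$

## 3. Proof of Theorem 2(b)

Suppose that some triangulation not listed in (a) has nonnegative excess. Let $G$ be one with the smallest number $n$ of vertices. Since $G\not\cong K_4$, we have $n\ge5$.

### Step 1. $G$ has a vertex of degree three.

Suppose not. Put $k=n-6$ and $b_x=d(x)-4$. Then $0\le b_x\le k+1$ and $\sum_x b_x=2k$. Hence $k\ge0$, and $Q=\sum_x b_x^2$ satisfies $Q\le 2k(k+1)$.

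An edge $xy$ lies in at least two triangles, so the number of 3-paths with middle edge $xy$ is at most
$$(d(x)-1)(d(y)-1)-2=b_xb_y+3(b_x+b_y)+7 .$$
Sum this over the $3k+12$ edges. The sum of $b_xb_y$ over the edges is at most its sum over all pairs of distinct vertices, which is $(4k^2-Q)/2$. The sum of $b_x+b_y$ over the edges is $\sum_x b_x(b_x+4)=Q+8k$. Therefore
$$p(G)\le 2k^2+\tfrac52Q+45k+84\le 7k^2+50k+84<7k^2+52k+87=g(n),$$
a contradiction.

### Step 2. Every vertex of degree three has an opposite vertex and no far vertex.

Let $N(v)=\{x,y,z\}$, and let $\ell$ be the number of vertices far from $v$. By (a) and the minimality of $G$, we have $\varepsilon(G-v)\le3$. As $\varepsilon(G)\ge0$, the sum in (1) must be positive, so $v$ has an opposite vertex $u$. This vertex contributes $d(u)+1$ to the sum, and each far vertex contributes at most $-4$. Thus
$$\varepsilon(G-v)\ \ge\ 4\ell+4-d(u).\tag{2}$$

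The vertices $u,x,y$ have the common neighbour $z$, so by $(*)$ they have at most one other. The same holds for $u,y,z$ and for $u,x,z$. Hence, apart from $x,y,z$, the vertex $u$ has at most three neighbours that are not far from $v$. So $d(u)\le 6+\ell$.

Suppose that $\ell\ge1$. Then (2) gives $\varepsilon(G-v)\ge3\ell-2>0$, so by minimality $G-v$ is $K_4$, $S_7$ or $S_8$. These graphs have maximum degree at most $6$, and $u$ is not adjacent to $v$. So $d(u)\le 6$, and (2) improves to $\varepsilon(G-v)\ge4\ell-2$. This forces $G-v\cong S_8$ and $\ell=1$.

In $S_8$, any three core vertices already have two common neighbours, and the inserted vertices are pairwise nonadjacent. So by $(*)$ the triangle $N(v)$ consists of one inserted vertex and two core vertices, say $x$ and $y$. The inserted vertex not adjacent to $x$ and the inserted vertex not adjacent to $y$ are distinct, and both are far from $v$. This contradicts $\ell=1$. Hence $\ell=0$.

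### Step 3. $G$ is listed in (a).

Take a vertex $v$ of degree three, with neighbours $x,y,z$ and opposite vertex $u$. The $K_4$ on $u,x,y,z$ divides the sphere into four open triangular regions. The region $xyz$ contains $v$ and no other vertex, because the three faces at $v$ fill it. We show that each of the other regions contains at most one vertex.

Suppose that one of them, say $uxy$, contains $r\ge1$ vertices. These vertices are not adjacent to $z$ and not far from $v$, so all of them are adjacent to both $x$ and $y$. Put $s_0=u$, and label them $s_1,\dots,s_r$ so that $s_0,s_1,\dots,s_r,y$ are consecutive neighbours around $x$. Then
$$v,\ z,\ s_0,\ s_1,\ \dots,\ s_r$$
is a path whose vertices are all adjacent to $x$ and $y$. Together with $x$ and $y$ it forms a copy of $F_{r+5}$. This copy is induced, since $F_{r+5}$ is maximal planar. It contains every vertex in the region $uxy$ or on its boundary, so in $G$ we have
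$$N(s_r)=\{x,y,s_{r-1}\}.$$

Since $G\not\cong F_n$, some vertex $t$ lies outside this copy, hence in the region $uxz$ or $uyz$. It is adjacent to at most one of $x$ and $y$. By Step 2 it is not far from $s_r$, so it is adjacent to $s_{r-1}$. But $t$ has no neighbour inside the region $uxy$. Thus $s_{r-1}=u$, that is, $r=1$.

So each of the four regions contains at most one vertex, and any such vertex is joined to the three corners of its region. Hence $G\cong S_n$ with $5\le n\le 8$. All these graphs are listed in (a), contrary to the choice of $G$. This proves Theorem 2, and with it Theorem 1. $\blacksquare$
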